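\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pa}{pa}
\newcommand{\dd}[1]{\mathrm{d}#1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Visible and invisible feedback cycles in stationary diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What must be assumed about the stationary density of a $d$-dimensional diffusion for it to determine a drift with known dependency graph? For acyclic graphs, positivity suffices. For graphs without $2$-cycles, Schwank and Drton recently proved uniqueness in a weighted Sobolev space when the density is $C^2$ and strictly $-1/d$-concave. We remove strictness, smoothness, and every condition on derivatives of the drift. For drifts with a third moment we pass beyond the exponent $-1/d$, and concavity is only needed within feedback components. We then show that concavity cannot be dropped altogether: an explicit positive analytic density on $\R^5$ is stationary, under one nondegenerate state-dependent diffusivity, for infinitely many analytic drifts sharing a graph without $2$-cycles. Such densities are exceptional. Almost every perturbation of a regular density within a fixed finite-dimensional family identifies the drift among all integrable graph-structured drifts.
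\end{abstract}

\maketitle

\section{Introduction}
When a system can be measured only once, its dynamics have to be inferred from its equilibrium distribution. A standard model for this task \cite{VH20, LKS24} is the diffusion
\begin{equation*}
    \dd{x}(t) = b(x(t))\,\dd{t} + \Sigma(x(t))\,\dd{W}(t)
\end{equation*}
on $\R^d$, with known diffusivity $\Sigma$ and unknown drift $b$. Stationarity of a density $\rho$ is expressed by the Fokker--Planck equation
\begin{equation}\label{eq:FP}
    \dive(b\rho) = \frac12\sum_{i,j\le d}\nabla_i\nabla_j\big((\Sigma\Sigma^T)_{ij}\,\rho\big),
\end{equation}
which we read in the sense of distributions. This equation cannot distinguish $b$ from $b+v$ when $\dive(\rho v)=0$. To rule out such fields $v$, one fixes a directed graph $\G$ and lets $b_j$ depend only on the parents of node $j$.

Three earlier results are closest to ours. Dettling et al.\ \cite{DHA23} showed that linear drifts are globally identifiable exactly when $\G$ has no $2$-cycles. For nonlinear drifts and acyclic $\G$, Schwank and Drton \cite{SD26a} proved uniqueness in $L^1(\rho)$ for every positive density. In \cite[Theorem 3.4]{SD26b}, they treated all graphs without $2$-cycles. There, $\rho$ is $C^2$ with $\nabla^2(\rho^{-1/d})$ positive definite, and uniqueness holds among $C^2$ drifts with $b,\nabla b\in L^2(\rho)$.

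These results suggest that absence of $2$-cycles might suffice for every positive density. We weaken the hypotheses of \cite{SD26b}, and we show that this strongest statement is false. In simplified form, the two results are the following.

\begin{theorem}\label{thm:intro}
\leavevmode
\begin{enumerate}
    \item Let $\G$ be a graph without $2$-cycles on $d\ge3$ nodes, let $\rho$ be a positive probability density, and fix $\Sigma$. If $\rho^{-1/d}$ is convex, at most one measurable $\G$-structured drift in $L^2(\rho)$ solves \eqref{eq:FP}. If only $\rho^{-1/(d-1/4)}$ is convex, the same holds in $L^3(\rho)$.
    \item For every $d\ge5$, there are a graph $\G$ without $2$-cycles, a positive real-analytic density $\rho$, and a smooth positive definite $\Sigma$ such that infinitely many real-analytic $\G$-structured drifts solve \eqref{eq:FP}. These drifts and all their derivatives lie in $L^p(\rho)$ for every $p<\infty$.
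\end{enumerate}
\end{theorem}

The first part follows from Theorem \ref{thm:global} and Corollary \ref{cor:blocks}. The corollary only constrains the conditional densities of the feedback components, and it contains the theorems of \cite{SD26a} and \cite[Theorem 3.4]{SD26b}. The second part is Theorem \ref{thm:counter}. Between the two lies Theorem \ref{thm:generic}: with no concavity at all, identifiability in $L^1(\rho)$ holds for almost every density, in a sense made precise there.

Mathematically, the first part builds on the idea of \cite{SD26b} that absence of $2$-cycles gives a sign to the trace term in the Raychaudhuri equation. We integrate that equation against weights other than $\rho$. Concave weights replace strictness, and powers of $\rho$ improve the exponent. The generic result uses finite differences on a grid instead. The counterexample starts from a Nos\'e--Hoover thermostat and removes its $2$-cycles by a change of variables.

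Section \ref{sec:backgr} records two identities, and Section \ref{sec:theory} proves the uniqueness results. Section \ref{sec:example} constructs the counterexample. Section \ref{sec:outlook} states what remains open, including the case of constant diffusivity without concavity.

\subsection*{Notation}
We write $\nabla_i=\partial/\partial x_i$, $\nabla_u=\sum_i u_i\nabla_i$, $(\nabla u)_{ij}=\nabla_iu_j$, and $\nabla^2w(u,u)=\langle u,(\nabla^2w)u\rangle$. Integrals without a specified measure are Lebesgue integrals. For index sets $A$ and $C$, we denote by $x_A$ the subvector, by $\rho_A$ the marginal density, and by $\rho(x_C\mid x_A)$ the conditional density. Vector fields that agree almost everywhere are identified.

\section{Background: The integrated Raychaudhuri equation}\label{sec:backgr}
For a smooth vector field $u$, the Raychaudhuri equation \cite[Section 2]{SD26b} reads
\begin{equation*}
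    \tr((\nabla u)^2)=\dive(\nabla_uu)-\nabla_u\dive u .
\end{equation*}
We test it against $w\in C^2_c(\R^d)$. Since $\langle\nabla_uu,\nabla w\rangle=\nabla_u\langle u,\nabla w\rangle-\nabla^2w(u,u)$, integration by parts gives
\begin{align*}
    \int w\dive(\nabla_uu)&=\int\nabla^2w(u,u)+\langle u,\nabla w\rangle\dive u,\\
    -\int w\,\nabla_u\dive u&=\int w(\dive u)^2+\langle u,\nabla w\rangle\dive u.
\end{align*}
The sum of these lines is
\begin{equation}\label{eq:ray}
    \int w\tr((\nabla u)^2)=\int w(\dive u)^2+2\langle u,\nabla w\rangle\dive u+\nabla^2w(u,u).
\end{equation}
Its right hand side involves no derivative of $u$ except the divergence.

For the fields of interest, the divergence is known. Let $\rho$ be positive and locally Lipschitz, and let $v\in L^1_{\rm loc}$ satisfy $\dive(\rho v)=0$. By mollification, this equation may be tested against compactly supported Lipschitz functions. Testing against $f/\rho$ with $f\in C_c^\infty$ shows that
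\begin{equation}\label{eq:div}
    \dive v=-\langle v,\nabla\log\rho\rangle
\end{equation}
in the sense of distributions.

\section{Theoretical results}\label{sec:theory}
Throughout, $\rho$ is a positive continuous probability density on $\R^d$. We use the notion of identifiability from \cite{SD26b}, extended to weak solutions.

\begin{definition}
    Let $\mathcal B$ be a linear space of locally integrable vector fields. The density $\rho$ \emph{identifies the drift among} $\mathcal B$ if, for each locally bounded measurable $\Sigma$, at most one $b\in\mathcal B$ solves \eqref{eq:FP}.
\end{definition}

Subtracting two solutions, and conversely taking $\Sigma=0$, shows that this is equivalent to the implication
\begin{equation}\label{eq:crit}
    v\in\mathcal B\ \text{ and }\ \dive(\rho v)=0\quad\Longrightarrow\quad v=0.
\end{equation}

\begin{definition}
    Let $\G$ be a directed graph on $\{1,\dots,d\}$, possibly with self-loops, and set $\pa(j):=\{i: i\to j\}$. It has \emph{no $2$-cycles} if no two distinct nodes are parents of each other. A measurable field $b$ is \emph{$\G$-structured} if each $b_j$ is a function of $x_{\pa(j)}$. A \emph{causal partition} is a partition of the nodes into blocks $C_1,\dots,C_r$ such that no edge leads from a later block to an earlier one.
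\end{definition}

The strongly connected components, in a topological order, form a causal partition. The criterion \eqref{eq:crit} can be checked one block at a time, by the marginalization argument that \cite{SD26a} uses for single nodes.

\begin{lemma}\label{lem:blocks}
    Let $C$ be a block of a causal partition and $A$ the union of the earlier blocks. Let $v\in L^1(\rho)$ be $\G$-structured with $\dive(\rho v)=0$ and $v_A=0$. Then, for almost every $x_A$,
    \begin{equation*}
        \dive\big(\rho(\,\cdot\mid x_A)\,v_C(x_A,\cdot\,)\big)=0\quad\text{on }\R^C.
    \end{equation*}
    If $|C|=1$, then $v_C=0$.
\end{lemma}
\begin{proof}
    Let $B$ be the set of remaining nodes, and note that $v_C$ does not depend on $x_B$. Test the equation against $g(x_A)f(x_C)\chi(x_B/R)$, where $g,f,\chi\in C_c^\infty$ and $\chi(0)=1$. The terms with $v_A$ vanish and those with $v_B$ are $O(1/R)$. As $R\to\infty$, we obtain
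    \begin{equation*}
        \int g(x_A)\int\langle v_C,\nabla f\rangle\,\rho_{A\cup C}\,\dd{x_C}\,\dd{x_A}=0 .
    \end{equation*}
    Hence the inner integral vanishes for almost every $x_A$. Letting $f$ run through a countable $C^1$-dense family proves the first claim. If $|C|=1$, then $\rho(\cdot\mid x_A)v_C(x_A,\cdot)$ is constant and integrable on $\R$, so it is zero.
\end{proof}

\subsection{Global identifiability}
For $s<0$, a positive density $\rho$ is called \emph{$s$-concave} if $\rho^s$ is a finite convex function. The condition becomes weaker as $s$ decreases, and log-concavity implies it for every $s<0$. For $a>0$, define
\begin{equation*}
    \mathcal B_a(\G):=\Big\{b \;\Big|\; b\text{ is $\G$-structured and }\int\frac{|b|^2\rho^a}{1+|x|^2}<\infty\Big\}.
\end{equation*}

\begin{theorem}\label{thm:global}
    Let $\G$ have no $2$-cycles and at most $k\geq1$ self-loops. Let $\rho$ be $s$-concave for some $s<0$.
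    \begin{enumerate}
        \item If $s\ge-1/k$, then $\rho$ identifies the drift among the $\G$-structured fields in $L^2(\rho)$.
        \item If $a>0$ satisfies $a|s|<1/k-(1-a)^2$, then $\rho$ identifies the drift among $\mathcal B_a(\G)$.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Write $\rho=q^{-\beta}$ with $\beta=-1/s$ and $q$ convex, hence locally Lipschitz. Let $v$ lie in the relevant class and satisfy $\dive(\rho v)=0$. In both cases $v\in L^2_{\rm loc}$. By \eqref{eq:div},
    \begin{equation*}
        \dive v=\beta\ell,\qquad\text{where }\ \ell:=\langle v,\nabla q\rangle/q\in L^2_{\rm loc}.
    \end{equation*}

    \emph{Step 1: a weighted inequality.} Any mollification $u$ of $v$ is again $\G$-structured. Absence of $2$-cycles gives $\nabla_iu_j\nabla_ju_i=0$ for $i\ne j$, and at most $k$ of the derivatives $\nabla_iu_i$ are nonzero. Therefore,
    \begin{equation*}
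        \tr((\nabla u)^2)=\sum_i(\nabla_iu_i)^2\ge\tfrac1k(\dive u)^2 .
    \end{equation*}
    Insert this into \eqref{eq:ray} and let $u\to v$ and $\dive u\to\beta\ell$ in $L^2_{\rm loc}$. With $\theta:=1-1/k$, every nonnegative $w\in C^2_c$ satisfies
    \begin{equation}\label{eq:weak}
        \int\theta\beta^2w\ell^2+2\beta\ell\langle v,\nabla w\rangle+\nabla^2w(v,v)\ge0 .
    \end{equation}

    Let $F\in C^2(0,\infty)$ be nonnegative and nonincreasing, and let $\psi\in C_c^2(\R^d)$ be nonnegative. We apply \eqref{eq:weak} to $w=F(q_\varepsilon)\psi$, where $q_\varepsilon$ is a mollification of $q$ and thus convex. Second derivatives of $q_\varepsilon$ enter only through the term $F'(q_\varepsilon)\psi\,\nabla^2q_\varepsilon(v,v)\le0$, which we may drop. As $\varepsilon\to0$, we have $q_\varepsilon\to q$ locally uniformly, and $\nabla q_\varepsilon\to\nabla q$ almost everywhere and locally boundedly. Dominated convergence yields
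    \begin{multline}\label{eq:master}
        \int\big(\theta\beta^2F+2\beta qF'+q^2F''\big)\psi\ell^2\\
        +2(\beta F+qF')\,\ell\,\langle v,\nabla\psi\rangle+F\,\nabla^2\psi(v,v)\ge0,
    \end{multline}
    where $F$ and its derivatives are evaluated at $q$. For $F(t)=t^{-a\beta}$, this becomes
    \begin{equation}\label{eq:power}
        \gamma\int\rho^a\psi\ell^2\le\int\rho^a\Big(2(1-a)\beta\,\ell\,\langle v,\nabla\psi\rangle+\nabla^2\psi(v,v)\Big),
    \end{equation}
    with $\gamma:=\beta^2\big(1/k-(1-a)^2-a/\beta\big)$.

    \emph{Step 2: proof of (1).} We may assume $s=-1/k$. For $a=1$ we then have $\gamma=0$, and \eqref{eq:power} says that $\int\rho\,\nabla^2\psi(v,v)\ge0$. Fix a nonnegative $\psi_0\in C_c^2$ that equals $2-|x|^2$ on the unit ball, and set $\psi_R(x):=R^2\psi_0(x/R)$. The Hessians $\nabla^2\psi_R$ are uniformly bounded and equal $-2I$ on the ball of radius $R$. Since $v\in L^2(\rho)$, the limit $R\to\infty$ gives $-2\int|v|^2\rho\ge0$. Thus $v=0$.

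    \emph{Step 3: proof of (2).} Here $\gamma>0$. Take $\psi=\eta^2$ with $\eta(x)=\eta_0(x/R)$, where $\eta_0$ is smooth, equals one on the unit ball, and vanishes for $|x|\geq2$. Applying Young's inequality to the mixed term in \eqref{eq:power} gives
    \begin{equation*}
        \frac\gamma2\int\rho^a\eta^2\ell^2\le\frac{c}{R^2}\int_{R\le|x|\le2R}|v|^2\rho^a
    \end{equation*}
    with $c$ independent of $R$. The right hand side tends to zero because $v\in\mathcal B_a(\G)$. Hence $\ell=0$, and only the last term of \eqref{eq:master} remains.

    Let $T>\inf q$. The set $\{q<T\}$ is nonempty, open, and convex, and it has finite volume since $\rho$ is integrable. It is therefore contained in a ball of some radius $R$ around the origin. Choosing $F(t)=(T-t)_+^3$ and $\psi=\psi_R$ in \eqref{eq:master} gives $-2\int(T-q)_+^3|v|^2\ge0$. As $T$ was arbitrary, $v=0$.
\end{proof}

The possibility of replacing $d$ by the number of self-loops was already noted in \cite{SD26b}. For $k=d$, part (1) covers all positive densities of convex measures in the sense of Borell \cite{Bor75}. This includes Laplace densities and densities with flat pieces. Part (2) leaves Borell's class, since the bound on $|s|$ can be optimized over $a$.

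\begin{corollary}\label{cor:blocks}
    Let $\G$ have no $2$-cycles, and consider a causal partition with no block of size two, for example the strongly connected components. Suppose that for each block $C$ of size $m\geq3$, with $A$ the union of the earlier blocks, $\rho(\cdot\mid x_A)$ has an $s$-concave version for almost every $x_A$, where $s=s(C)$.
    \begin{enumerate}
        \item If $s\ge-1/m$ for all such blocks, then $\rho$ identifies the drift among the $\G$-structured fields in $L^2(\rho)$.
        \item If $s>-2\big(1-\sqrt{1-1/m}\,\big)$ for all such blocks, the same holds in $L^3(\rho)$.
    \end{enumerate}
    Drift components belonging to blocks of size one only need to lie in $L^1(\rho)$.
\end{corollary}
\begin{proof}
    Let $v$ lie in the stated class with $\dive(\rho v)=0$. By induction over the blocks, assume $v_A=0$. Lemma \ref{lem:blocks} settles the case $|C|=1$. Otherwise, for almost every $x_A$, the field $u:=v_C(x_A,\cdot)$ is structured according to the induced subgraph on $C$ and satisfies $\dive(\pi u)=0$ for $\pi:=\rho(\cdot\mid x_A)$. By Fubini's theorem, $u$ lies in $L^2(\pi)$ or $L^3(\pi)$, respectively.

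    In case (1), Theorem \ref{thm:global}(1) with $k=m$ gives $u=0$. In case (2), set $a:=\sqrt{1-1/m}$. Then $1/m-(1-a)^2=2a(1-a)>a|s|$, and H\"older's inequality gives
    \begin{equation*}
        \int_{\R^m}\frac{|u|^2\pi^a}{1+|x|^2}\le\Big(\int_{\R^m}|u|^{2/a}\pi\Big)^a\Big(\int_{\R^m}(1+|x|^2)^{-1/(1-a)}\Big)^{1-a}.
    \end{equation*}
    Both factors are finite because $2/a\le\sqrt6<3$ and $1-a\le1-a^2=1/m$. Theorem \ref{thm:global}(2) gives $u=0$.
\end{proof}

The condition in (2) is equivalent to $-1/s>\frac12(m+\sqrt{m(m-1)})$, which holds for $-1/s=m-1/4$. The partition with a single block therefore proves Theorem \ref{thm:intro}(1). An example in the new range is the density proportional to $(1+|x|+|x|^4)^{-(d-1/4)}$. It has a third moment, and it is not $-1/d$-concave, because $\rho^{-1/d}$ is strictly concave along rays near the origin.

\subsection{Generic identifiability}
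We now drop concavity and perturb the density instead. Let $\mathcal P$ be the finite-dimensional space of polynomials in $\tanh x_1,\dots,\tanh x_d$ of degree less than $2d(d+1)$ in each variable. For $P\in\mathcal P$, let $\rho^P$ be the probability density proportional to $e^P\rho$. Since $P$ is bounded, $L^1(\rho^P)=L^1(\rho)$.

\begin{theorem}\label{thm:generic}
    Suppose that in each strongly connected component of $\G$ with at least two nodes, no node has the whole component among its parents. Let $\rho\in C^1(\R^d)$ satisfy $\rho+|\nabla\rho|=O(|x|^{-d})$. Then, for Lebesgue-almost every $P\in\mathcal P$, the density $\rho^P$ identifies the drift among the $\G$-structured fields in $L^1(\rho)$.
\end{theorem}

Every graph without $2$-cycles qualifies: each node of such a component has a child in it other than itself, and this child is not a parent.

The proof reduces the differential equation to linear algebra. Let $m\ge2$ and $N:=m(m+1)$. For $f\colon\mathbb Z_N^m\to\R$, define the mixed difference
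\begin{equation*}
    \square f(n):=\sum_{S\subset\{1,\dots,m\}}(-1)^{|S|}f(n+m\mathbf 1_S).
\end{equation*}
Given indices $c(1),\dots,c(m)\in\{1,\dots,m\}$, let $E$ be the space of maps $u\colon\mathbb Z_N^m\to\R^m$ such that $u_i(n)$ does not depend on $n_{c(i)}$.

\begin{lemma}\label{lem:grid}
    There is a nonzero polynomial $Q$ in the entries of $g\colon\mathbb Z_N^m\to\R^m$ such that the linear map $u\mapsto\square\langle g,u\rangle$ is injective on $E$ whenever $Q(g)\ne0$.
\end{lemma}
\begin{proof}
    It suffices to find one $g$ for which the map is injective, and to take for $Q$ a maximal minor that is nonzero at $g$. Let $\sigma(n):=n_1+\dots+n_m\in\mathbb Z_N$, and let $g_i$ be the indicator function of $\{\sigma=i\}$. Then $\langle g,u\rangle$ vanishes wherever $\sigma\notin\{1,\dots,m\}$.

    If $\sigma(n)=i\in\{1,\dots,m\}$ and $S\ne\emptyset$, then $\sigma(n+m\mathbf 1_S)=i+m|S|$ lies in $\{m+1,\dots,N\}$. Hence $\square\langle g,u\rangle(n)=u_i(n)$. Every line in direction $c(i)$ meets $\{\sigma=i\}$, and $u_i$ is constant on such lines. So $\square\langle g,u\rangle=0$ forces $u=0$.
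\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
    Use the causal partition into strongly connected components. By the decay assumption, all marginals of $\rho^P$ are positive and $C^1$. Consider a component $C$ with $m\ge2$ nodes, relabeled as $1,\dots,m$, and let $A$ be the union of the earlier components. For $i\in C$, choose $c(i)\in C\setminus\pa(i)$.

    A vector $t=(t_{j,\nu})_{j\le m,\,\nu\in\mathbb Z_N}$ defines a grid of points $x(n):=(t_{j,n_j})_{j\le m}$ in $\R^C$. Set
    \begin{equation*}
        g^P(n):=\nabla_C\log\rho^P_{A\cup C}\big(x_A,x(n)\big).
    \end{equation*}
    The function $Q(g^P)$ is continuous in $(P,x_A,t)$ and real-analytic in $P$. Fix $x_A$ and a vector $t$ with distinct entries. If $P$ depends only on $x_C$, then $g^P(n)=g^0(n)+\nabla_CP(x(n))$. By tensor-product Hermite interpolation in the variables $\tanh x_j$, which requires degree less than $2N$ in each of them, these gradients can be prescribed freely. Hence $P\mapsto Q(g^P)$ is not identically zero, and its zero set is null. By Fubini's theorem, almost every $P$ satisfies
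    \begin{equation}\label{eq:good}
        Q(g^P)\ne0\quad\text{for almost every }(x_A,t).
    \end{equation}

    Fix $P$ satisfying \eqref{eq:good} for all components with at least two nodes, and let $v\in L^1(\rho)$ be $\G$-structured with $\dive(\rho^Pv)=0$. By induction and Lemma \ref{lem:blocks}, it suffices to show that $v_A=0$ implies $v_C=0$ when $m\ge2$. For almost every $x_A$, Lemma \ref{lem:blocks} and \eqref{eq:div} show that $w:=v_C(x_A,\cdot)$ satisfies
    \begin{equation*}
        -\dive w=G:=\big\langle w,\nabla_C\log\rho^P_{A\cup C}(x_A,\cdot)\big\rangle.
    \end{equation*}

    Compose $m$ finite differences, one in each coordinate direction, with arbitrary step sizes. This operator commutes with derivatives. It annihilates each $w_i$, since $w_i$ does not depend on $x_{c(i)}$, and therefore it annihilates $G$. By Fubini's theorem, the alternating sum of $G$ over the corners of almost every axis-parallel box is zero. Thus, for almost every $t$, the array $u(n):=w(x(n))$ lies in $E$ and satisfies $\square\langle g^P,u\rangle=0$. Now \eqref{eq:good} and Lemma \ref{lem:grid} give $w(x(0))=0$ for almost every $(x_A,t)$, that is, $v_C=0$.
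\end{proof}

The proof also yields a finite test. Let $\G$ be strongly connected without $2$-cycles, let $d\geq3$, and let $\rho$ be real-analytic. Then all minors of the map $u\mapsto\square\langle g^0,u\rangle$ are analytic in $t$. If this map is injective for a single grid, it is injective for almost every grid, and $\rho$ identifies the drift among all locally integrable $\G$-structured fields.

\section{An invisible feedback cycle}\label{sec:example}
Theorem \ref{thm:generic} leaves room for exceptional densities, and we now construct one. Let $\G_5$ be the graph on $\{1,\dots,5\}$ with all self-loops and the edges
\begin{equation*}
    i+1\to i\quad(1\leq i\le4),\qquad i\to j\quad(j\ge i+2).
\end{equation*}
It has no $2$-cycles. A field $v$ is $\G_5$-structured exactly when $v_j$ depends only on $x_1,\dots,x_{j-2},x_j,x_{j+1}$.

\begin{theorem}\label{thm:counter}
    There are a positive real-analytic density $\rho$ on $\R^5$, belonging to the Schwartz class, and a real-analytic $\G_5$-structured field $v\ne0$ with $\dive(\rho v)=0$. The field $v$ and all its derivatives lie in $L^p(\rho)$ for every $p<\infty$. Moreover, there is a smooth positive definite $\Sigma\in L^2(\rho)$ such that every drift
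    \begin{equation*}
        b(x)=-x+\lambda v(x),\qquad\lambda\in\R,
    \end{equation*}
    solves \eqref{eq:FP} with this $\rho$ and $\Sigma$.
\end{theorem}
\begin{proof}
    \emph{Step 1: coefficients.} Define the polynomials
    \begin{align*}
        U(t)&:=\tfrac16t^6-\tfrac34t^4+\tfrac32t^2, & h(t)&:=tU'(t)-1=(t^2-1)^3,\\
        V(t)&:=U'(t)+t\,h(t), & \kappa(t)&:=\tfrac14+V'(t).
    \end{align*}
    The only real zeros of $h$ are $\pm1$. At these points $h'=0$ and $U''=-1$, so $\kappa(\pm1)=-\frac34<0$. Outside any neighborhood of $\pm1$, the ratio $\kappa/h^2$ is bounded, as $\deg\kappa=6<12=\deg h^2$. We can therefore fix $M>0$ such that the polynomial $M^2h^2-4\kappa$ is positive on $\R$, and hence bounded below by a positive constant. The functions
    \begin{equation*}
        r_\pm:=\tfrac12\Big(Mh\pm\sqrt{M^2h^2-4\kappa}\Big)
    \end{equation*}
    are even and real-analytic, and each of their derivatives grows at most polynomially. They satisfy $r_++r_-=Mh$ and $r_+r_-=\kappa$. Set
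    \begin{equation*}
        \alpha:=\sinh(Mx_1),\qquad\omega:=\frac{r_+(x_2)}{\cosh(Mx_1)},\qquad\phi:=-r_-(x_2)\cosh(Mx_1).
    \end{equation*}
    With $h$ and $\kappa$ evaluated at $x_2$, these functions obey
    \begin{equation}\label{eq:cancel}
        \omega\phi=-\kappa,\qquad(1+\alpha^2)\,\omega-\phi=Mh\cosh(Mx_1)=h\,\nabla_1\alpha .
    \end{equation}

    \emph{Step 2: a flow with $2$-cycles.} In auxiliary coordinates $\xi\in\R^5$, let $\pi$ be the probability density proportional to $e^{-H}$, where
    \begin{equation*}
        H(\xi):=\tfrac12\xi_1^2+U(\xi_2)+\tfrac12\xi_3^2+2\xi_4^2+2\xi_5^2 .
    \end{equation*}
    With $\omega=\omega(\xi_1,\xi_2)$, consider the vector field
    \begin{equation*}
        Z(\xi):=\big(h(\xi_2),\ \ \xi_3-\xi_1\xi_2,\ \ \xi_4-U'(\xi_2),\ \ \omega\xi_5-\tfrac14\xi_3,\ \ -\omega\xi_4\big).
    \end{equation*}
    We have $\dive Z=-\xi_1$. In $\langle Z,\nabla H\rangle$, all terms containing $\xi_3$, $\xi_4$, or $\xi_5$ cancel in pairs, which leaves $\xi_1h(\xi_2)-\xi_1\xi_2U'(\xi_2)=-\xi_1$. Hence $\dive(\pi Z)=0$.

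    \emph{Step 3: removing the $2$-cycles.} Define $x=T(\xi)$ recursively by
    \begin{gather*}
        x_1=\xi_1,\qquad x_2=\xi_2,\qquad x_3=\xi_3-x_1x_2,\\
        x_4=\xi_4-V(x_2),\qquad x_5=\xi_5+\alpha x_4+\phi x_3 .
    \end{gather*}
    This is a triangular real-analytic diffeomorphism of $\R^5$ with Jacobian determinant one. Let $\rho:=\pi\circ T^{-1}$, and let $v$ be the push-forward of $Z$ under $T$. For $f\in C_c^\infty$, we have $\int\langle v,\nabla f\rangle\rho=\int\langle Z,\nabla(f\circ T)\rangle\pi=0$, so $\dive(\rho v)=0$.

    The component $v_j$ is the derivative $\dot x_j$ of $x_j$ along $Z$. Below, $h$, $U'$, $V$, and $\kappa$ are evaluated at $x_2$. First, $v_1=h$ and $v_2=x_3$, so $v\neq0$. Next,
    \begin{align*}
        v_3&=\xi_4-U'-x_2h-x_1x_3=x_4-x_1x_3,\\
        v_4&=\omega(x_5-\alpha x_4-\phi x_3)-\tfrac14(x_3+x_1x_2)-V'x_3\\
           &=\omega(x_5-\alpha x_4)-\tfrac14x_1x_2-(\omega\phi+\kappa)x_3 .
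    \end{align*}
    The last term is zero by the first identity in \eqref{eq:cancel}. Finally, with $\dot\alpha=h\nabla_1\alpha$ and $\dot\phi=h\nabla_1\phi+x_3\nabla_2\phi$,
    \begin{align*}
        v_5&=-\omega(x_4+V)+\dot\alpha x_4+\alpha v_4+\dot\phi x_3+\phi v_3\\
           &=\big(\dot\alpha+\phi-(1+\alpha^2)\omega\big)x_4-\omega V+\alpha\omega x_5-\tfrac14\alpha x_1x_2+(\dot\phi-x_1\phi)x_3 .
    \end{align*}
    The coefficient of $x_4$ is zero by the second identity in \eqref{eq:cancel}. Thus $v_1$ depends only on $x_2$, $v_2$ on $x_3$, $v_3$ on $(x_1,x_3,x_4)$, $v_4$ on $(x_1,x_2,x_4,x_5)$, and $v_5$ on $(x_1,x_2,x_3,x_5)$. In other words, $v$ is $\G_5$-structured.

    \emph{Step 4: integrability.} Call a smooth function \emph{tame} if it and each of its derivatives admit a bound of the form $c(1+|x|)^ce^{c|x_1|}$. The components of $T$ and $T^{-1}$ are tame and $x_1=\xi_1$, so the notion is the same in both coordinate systems. Since $\pi$ is bounded by a multiple of a Gaussian density, tame functions lie in every $L^p(\rho)$ with $p<\infty$, and their products with $\rho$ are bounded. The components of $v$ are tame, and every derivative of $\rho$ is a tame multiple of $\rho$. This proves the integrability of $v$ and shows that $\rho$ is a Schwartz function.

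    \emph{Step 5: the diffusivity.} The density $\rho$ has mean zero. Indeed, $x_1$ is standard Gaussian, and negating $\xi_2,\dots,\xi_5$ preserves $\pi$ and negates $x_2,\dots,x_5$. Define
    \begin{equation*}
        D(x):=\frac1{\rho(x)}\int_0^1\!\!\int_{\R^5}yy^T\rho\big(x+(1-t)y\big)\,\rho(x-ty)\,\dd{y}\,\dd{t}.
    \end{equation*}
    One of the two arguments of $\rho$ in the integrand has norm at least $|y|/2$, so $D$ is smooth. It is positive definite because $\rho>0$. Let $X,Y$ be independent with density $\rho$. For $f\in C_c^\infty$,
    \begin{align*}
        \mathbb E\langle X,\nabla f(X)\rangle&=\tfrac12\,\mathbb E\langle X-Y,\nabla f(X)-\nabla f(Y)\rangle\\
        &=\tfrac12\int_0^1\mathbb E\big[\nabla^2f\big(Y+t(X-Y)\big)(X-Y,X-Y)\big]\,\dd{t}\\
        &=\tfrac12\int\tr(D\,\nabla^2f)\,\rho,
    \end{align*}
    where the last step substitutes $x=Y+t(X-Y)$ and $y=X-Y$. This is \eqref{eq:FP} for $b=-x$ and $\Sigma:=D^{1/2}$. The same substitution gives $\int|\Sigma|^2\rho=\mathbb E|X-Y|^2<\infty$. Adding $\lambda v$ to the drift does not affect \eqref{eq:FP}.
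\end{proof}

For $d>5$, multiply $\rho$ by a standard Gaussian density in the additional variables, extend $v$ by zero, add isolated nodes with self-loops to the graph, and repeat Step 5. This completes the proof of Theorem \ref{thm:intro}(2). In particular, \cite[Theorem 3.4]{SD26b} becomes false if its concavity hypothesis is deleted.

Several ingredients of the construction are classical. The coupling of $\xi_1$ and $\xi_2$ is a Nos\'e--Hoover thermostat \cite{Nos84, Hoo85} with a non-quadratic potential, as in \cite{KBB90}. Using a velocity as the next coordinate, as in the chain-of-integrators form from control theory, moves a $2$-cycle one step along the chain. At the end of the chain, the shear $\alpha$ varies quickly enough to cancel the remaining term, in analogy with Kapitza's pendulum \cite{Kap51}. The matrix $D/2$ serves as a positive definite Stein kernel. See \cite{Fat19} for such kernels and \cite{FM20} for the associated diffusions.

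\section{Outlook and related work}\label{sec:outlook}
Our results settle whether absence of $2$-cycles alone gives identifiability in the sense of \cite{SD26b}: it does for almost all densities, but not for all. Three questions remain open.

First, we do not know the optimal concavity exponent. The threshold in Corollary \ref{cor:blocks}(2) is the best that Theorem \ref{thm:global} gives, but we have no $s$-concave counterexample for any $s$. Second, our counterexample needs five variables. The $3$-cycle of the repressilator studied in \cite{SD26b} is not decided for arbitrary densities. Third, Theorem \ref{thm:global} applies to every diffusivity, whereas the diffusivity in Theorem \ref{thm:counter} is state-dependent. We do not know whether a counterexample exists for standard Brownian noise. Relatedly, Theorem \ref{thm:generic} is generic in the density, and it does not assert identifiability for generic drifts under a fixed diffusivity.

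For gradient fields, Bochner identities with an additional concave weight are used in the study of Brascamp--Lieb inequalities; see \cite[Section 5]{CLR26}. Generic identifiability of linear drifts in the presence of $2$-cycles is studied in \cite{DHA23, VS26}. Theorem \ref{thm:generic} also allows many graphs with $2$-cycles, and it would be interesting to characterize all graphs for which its conclusion holds.

\end{document}
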